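\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\du}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fZ}{\mathfrak{Z}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title[Matrix inverse problems without implicit conditions]{Inverse square singularities and eigenparameter dependent boundary conditions remove the implicit conditions from matrix inverse problems}
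\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The known characterizations of the spectral and scattering data of matrix Schr\"odinger operators contain implicit conditions, such as the completeness of a system of functions or a count of the solutions of integral equations. We prove that these conditions disappear once an endpoint may carry inverse square singularities in some channels and a rational Herglotz--Nevanlinna boundary condition in the others. On a finite interval, with such conditions at both ends, the eigenvalues and norming matrices are characterized by their asymptotics alone. On the half-line, every continuous unitary matrix function with the usual symmetry and Marchenko's regularity, together with arbitrary bound state data, comes from exactly one problem. The type of an endpoint is a Hermitian matrix with integer eigenvalues, which satisfies a generalized Levinson formula.
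\end{abstract}
\maketitle

\tableofcontents

\section{Introduction} \label{sec:introduction}

The eigenvalues and norming constants of a scalar Schr\"odinger operator on a finite interval are characterized by their asymptotics \cite{M77}. For systems of equations this is false. The characterizations due to Chelkak and Korotyaev \cite{CK09}, Mykytyuk and Trush \cite{MT10}, and Bondarenko \cite{B21} require in addition that a certain system of vector functions built from the data be complete, and this property can be destroyed by changing a single norming matrix. On the half-line, the theorem of Agranovich and Marchenko \cite{AM63} and its extension to all self-adjoint boundary conditions by Aktosun and Weder \cite{AW18}, \cite{AW21} prescribe the numbers of solutions of three homogeneous integral equations, or impose equivalent conditions. The implicit nature of these requirements is pointed out in \cite[Section 1]{CK09}. It is natural to ask what the data that violate them describe.

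In the scalar case, Guliyev \cite{G23}, building on \cite{G20}, arranged the singularities $\ell(\ell+1)x^{-2}$ and the boundary conditions containing rational Herglotz--Nevanlinna functions of the eigenvalue parameter into one family. Its members are labelled by an integer \emph{index}, which Darboux transformations change by one. Much less is known for systems. Spectral data of matrix equations with Bessel-type singularities were studied in \cite{B17}, but we know of no characterization. In the physics literature, matrix Darboux transformations are used to remove bound states at the cost of an inverse square singularity at the origin \cite{LSSB00}, \cite{BSPS14}. On the basis of examples, it is suggested in \cite[Section 5.4]{BSPS14} that the number of bound states plus half the trace of the order of this singularity is a topological invariant.

Our aim is to show that the matrix version of Guliyev's family accounts for exactly the data that the implicit conditions exclude. The index becomes a Hermitian matrix with integer eigenvalues. The main results are the following.
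\begin{itemize}
\item A sequence of real numbers and nonnegative matrices is the spectral data of a problem on $(0,\pi)$ if and only if it has the asymptotics \eqref{eq:asymptotics}, and this problem is unique (Theorem~\ref{thm:interval}). No completeness is assumed, and any finite part of the data is arbitrary. The indices of both endpoints can be read from the data (Theorem~\ref{thm:index}).
\item The scattering map is a bijection from the problems on $(0,\infty)$ onto the pairs consisting of an arbitrary function of an explicit class $\mathfrak{S}$ and arbitrary bound state data (Theorem~\ref{thm:scattering}). Levinson's theorem ceases to be a restriction and becomes the formula \eqref{eq:Levinson} for the trace of the index. For potentials with short-range tails, this formula confirms the suggestion of \cite{BSPS14}.
\end{itemize}
For one equation, the first result is the characterization in \cite[Subsection 4.4]{G23}. There the index is found by counting eigenvalues. A system can have too many eigenvalues in one direction and too few in another, so that a singularity and an eigenparameter dependent condition occur at the same endpoint and cancel in the count (Remark~\ref{rem:example}).

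The proofs follow the strategy of \cite{G23} of reducing everything to regular endpoints. The main step is to show that our class of problems is closed under matrix Darboux transformations that raise the index in some channels and lower it in others. These transformations allow arbitrary finite changes of the data. We then show that a finite change always produces data for which the Gelfand--Levitan or Marchenko equation leads to a regular problem.

Section~\ref{sec:preliminaries} introduces the index, the regular solutions, and the norming matrices. The transformations are constructed in Section~\ref{sec:transformations}. In Section~\ref{sec:applications} we apply them first to the finite interval and then to the half-line.

\section{Preliminaries} \label{sec:preliminaries}

\subsection{Notation} \label{ss:notation}

Fix $m \ge 1$. We write $P_E$ for the orthogonal projection onto $E \subset \mathbb{C}^m$ and $P^\perp := I - P$. Throughout, $\lambda = k^2$, a dot denotes $\partial / \partial\lambda$, and $Y^\sharp(\lambda) := Y(\overline{\lambda})^*$. A term $\ell_2(1/n)$ is a sequence $c_n$ with $\sum |n c_n|^2 < \infty$. Powers with Hermitian exponents are defined by the spectral theorem.

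An \emph{endpoint condition}, denoted simply by $f$, consists of a Hermitian matrix $L_f$ with eigenvalues in $\{-1, 0, 1, \ldots\}$ and a rational Herglotz--Nevanlinna function
\begin{equation} \label{eq:f}
  f(\lambda) = \Delta_0 \lambda + \Delta + \sum_{j=1}^d \frac{\Delta_j}{t_j - \lambda}, \qquad \Delta = \Delta^*, \quad \Delta_0, \Delta_j \ge 0, \quad t_j \in \mathbb{R},
\end{equation}
whose values are operators on $E_f := \ker (L_f + I)$. We put $A_f := L_f (L_f + I)$ and often omit the subscript $f$. We consider the equation
\begin{equation} \label{eq:SL}
  -y'' + V(x) y = \lambda y
\end{equation}
in two settings, with $Q = Q^*$ in both. For the problem $\mathscr{P}(Q, f, F)$ on $(0,\pi)$,
\begin{equation*}
  V(x) = \frac{A_f}{x^2} + \frac{A_F}{(\pi - x)^2} + Q(x), \qquad Q \in \mathscr{L}_2(0,\pi).
\end{equation*}
For the problem $\mathscr{P}(Q, f)$ on $(0,\infty)$,
\begin{equation*}
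  V(x) = \frac{A_f}{x^2} \mathbf{1}_{(0,1)}(x) + Q(x), \qquad (1 + x) Q \in \mathscr{L}_1(0,\infty).
\end{equation*}
Thus $V_0 := V - A_f / x^2 \in \mathscr{L}_p(0, \pi/2)$, where $p = 2$ and $p = 1$ respectively. A solution $y$ \emph{satisfies} $f$ if it is bounded near $0$ and
\begin{equation} \label{eq:boundary}
  y(0) \in E, \qquad P_E\, y'(0) = -f(\lambda) y(0).
\end{equation}
These values exist by Lemma~\ref{lem:bounded}, and the poles of $f$ are treated in Subsection~\ref{ss:solutions}. All notions at the endpoint $\pi$ are defined by the reflection $x \mapsto \pi - x$.

The following lemma is a Hermitian version of the column reduction of polynomial matrices \cite{F75}.

\begin{lemma} \label{lem:index}
There are polynomials $f_\uparrow$, $f_\downarrow$, whose values are operators on $E$ with no common null vector at any $\lambda$, and a Hermitian operator $\kappa_E$ on $E$ with nonnegative integer eigenvalues, such that $f = f_\uparrow f_\downarrow^{-1}$ and
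\begin{equation} \label{eq:normalization}
  \left( f_\downarrow(k^2) - \frac{f_\uparrow(k^2)}{ik} \right) (ik)^{-\kappa_E} \to I, \qquad k \to \infty.
\end{equation}
The operator $\kappa_E$ is uniquely determined by $f$.
\end{lemma}
\begin{proof}
Right coprime factorizations exist and are unique up to a right factor $U(\lambda)$ that is a polynomial with polynomial inverse. Put $\zeta = ik$ and $r(\zeta) := \zeta f_\downarrow - f_\uparrow$, and choose a factorization that minimizes the sum of the degrees $d_j$ of the columns of $r$. No column of $f_\downarrow$ vanishes identically, so $d_j \ge 1$. Let $c_j$ be the leading coefficients of the columns.

The $c_j$ with $d_j$ of a given parity are linearly independent, since otherwise a column operation with even powers of $\zeta$ would lower a degree. As $f_\downarrow^\sharp f_\uparrow = f_\uparrow^\sharp f_\downarrow$, the polynomial $r(-\overline{\zeta})^* r(\zeta)$ is even. Hence $c_i \perp c_j$ when $d_i + d_j$ is odd. Gram--Schmidt orthogonalization within each parity class, in order of increasing degree, is again achieved by such column operations. It makes $O := (c_j)$ unitary. After right multiplication by $O^*$ we obtain \eqref{eq:normalization} with $\kappa_E = O \operatorname{diag}(d_j - 1) O^*$.

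Uniqueness follows from a general observation. If $\kappa$, $\widetilde{\kappa}$ are Hermitian with integer eigenvalues and $U^{\pm 1}$ are polynomials, then
\begin{equation} \label{eq:U}
  (ik)^{\kappa} U(k^2) (ik)^{-\widetilde{\kappa}} \to I \quad \Longrightarrow \quad \kappa = \widetilde{\kappa}.
\end{equation}
Indeed, for the eigenprojections we have $(ik)^{j - l} \Pi_j U \widetilde{\Pi}_l \to \Pi_j \widetilde{\Pi}_l$, which forces $\Pi_j \widetilde{\Pi}_l = 0$ for $j > l$. Passing to inverses gives the same for $j < l$.
\end{proof}

We define the \emph{index} of the endpoint condition as the Hermitian matrix
\begin{equation*}
  \ind f := \kappa_E \oplus (-L - I)|_{E^\perp}.
\end{equation*}
For $m = 1$ it is the index of \cite{G23}. Eigenvalues below $-1$ correspond to singular channels, and positive ones to dependence on $\lambda$. The eigenvalues all lie in $\{0, -1\}$ precisely when $A = 0$ and $f$ is constant. In that case \eqref{eq:boundary} is the general self-adjoint boundary condition at a regular endpoint, and we call it \emph{classical}.

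\subsection{Solutions near an endpoint} \label{ss:local}

\begin{lemma} \label{lem:bounded}
The solutions of \eqref{eq:SL} that are bounded near $0$ form a space of dimension $m + \dim \ker A$, which depends continuously on $\lambda$. They are continuously differentiable up to $0$, and $y \mapsto (y(0), y'(0))$ maps this space onto $(\ker A)^2$.
\end{lemma}
\begin{proof}
We use Levinson's method of asymptotic integration. The vector $u = (y, xy')$ satisfies
\begin{equation*}
  x u' = (\Lambda + x^2 \mathcal{V}) u, \qquad \Lambda := \begin{pmatrix} 0 & I \\ A & I \end{pmatrix}, \quad \mathcal{V} := \begin{pmatrix} 0 & 0 \\ V_0 - \lambda & 0 \end{pmatrix}.
\end{equation*}
The matrix $\Lambda$ is diagonalizable with integer eigenvalues $j$, and its eigenvectors are $(v, jv)$ with $Av = j(j-1)v$. We look for a fundamental matrix
\begin{equation} \label{eq:fundamental}
  (I + x \varepsilon(x))\, x^{\Lambda}.
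\end{equation}
This requires $\varepsilon' = (\Lambda \varepsilon - \varepsilon \Lambda - \varepsilon)/x + \mathcal{V} (I + x \varepsilon)$. In an eigenbasis of $\Lambda$, the first term multiplies each entry of $\varepsilon$ by $s/x$ for some integer $s$. Solve for this entry by applying $\int_0^x (x/t)^s \,\du t$ to the second term if $s \le 0$, and $-\int_x^\delta (x/t)^s \,\du t$ if $s > 0$. The kernels are bounded by $1$. For small $\delta$ we therefore get a contraction on the continuous functions on $[0,\delta]$, locally uniformly in $\lambda$, and $\varepsilon(0) = 0$ by dominated convergence.

The solution obtained by applying \eqref{eq:fundamental} to $\sum_j (v_j, j v_j)$ has bounded $y$ if and only if $v_j = 0$ for $j < 0$. In that case $y = v_0 + x v_1 + o(x)$ and $x y' = x v_1 + o(x)$.
\end{proof}

Consequently, away from the poles of $f$, the solutions satisfying $f$ form an $m$-dimensional space that depends continuously on $\lambda$.

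\begin{lemma} \label{lem:Riccati}
Let $\mu \in \mathbb{R}$ and let $W$ be a Hermitian solution of
\begin{equation} \label{eq:Riccati}
  W' + W^2 = V - \mu
\end{equation}
on $(0, \pi/2]$. Then $W = K/x + C(x)$, where $K$ is Hermitian with integer eigenvalues, $K^2 - K = A$, and $C' \in \mathscr{L}_p(0, \pi/2)$.
\end{lemma}
\begin{proof}
The solutions of $y' = Wy$ satisfy \eqref{eq:SL} with $\lambda = \mu$. Hence the graph of $xW(x)$ is $(I + x\varepsilon) x^\Lambda \mathfrak{L}$ for a fixed $m$-dimensional subspace $\mathfrak{L}$. Choose a basis of $\mathfrak{L}$ whose lowest nonzero eigencomponents with respect to $\Lambda$ are linearly independent. Dividing by the corresponding powers of $x$, we see that the graph converges, at the rate $O(x)$, to an $m$-dimensional space $\bigoplus_j \{ (v, jv) : v \in X_j \}$.

Since $W$ is Hermitian, the form $u_1^* \widetilde{u}_2 - u_2^* \widetilde{u}_1$ vanishes on this limit. So the spaces $X_j$ are mutually orthogonal, and the limit is the graph of $K := \sum j P_{X_j}$. Thus $K^2 - K = A$ and $C := W - K/x$ is bounded. Now
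\begin{equation*}
  C' + (KC + CK)/x = V_0 - \mu - C^2 \in \mathscr{L}_p.
\end{equation*}
In an eigenbasis of $K$, each entry $c$ of $C$ is a bounded solution of $c' + s c / x = r \in \mathscr{L}_p$ with $s \in \mathbb{Z}$. If $s \ge 1$ then $c = x^{-s} \int_0^x t^s r \,\du t$. If $s \le -1$ then $c = x^{-s} (\mathrm{const} - \int_x^{\pi/2} t^s r \,\du t)$. In both cases Hardy's inequalities give $c/x \in \mathscr{L}_p$. Therefore $c' \in \mathscr{L}_p$ for every $s$.
\end{proof}

\subsection{Regular solutions} \label{ss:solutions}

A \emph{left frame} is an $m \times m$ solution $\varphi(x, \lambda)$ of \eqref{eq:SL}, entire in $\lambda$, whose columns are linearly independent for every $\lambda \in \mathbb{C}$ and satisfy $f$ for nonreal $\lambda$. By continuity, two frames differ by an entire invertible right factor. We call the solutions $\varphi(\cdot, \lambda) v$ \emph{left admissible}. Away from the poles of $f$ they are exactly the solutions satisfying $f$. At a pole, this is how the boundary condition is understood.

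Given a Hermitian matrix $\kappa$ with integer eigenvalues, put $J := (-1)^\kappa$ and
\begin{equation*}
  \cE(x, k) := \left( \varphi(x, k^2) + \frac{\varphi'(x, k^2)}{ik} \right) (ik)^{-\kappa}.
\end{equation*}
Then
\begin{equation} \label{eq:phi_E}
  \varphi = \tfrac12 \big( \cE(k) + \cE(-k) J \big) (ik)^\kappa, \qquad \varphi' = \tfrac{ik}{2} \big( \cE(k) - \cE(-k) J \big) (ik)^\kappa,
\end{equation}
and \eqref{eq:SL} becomes
\begin{equation} \label{eq:Volterra}
  \cE(x, k) = e^{ik(x - x_0)} \cE(x_0, k) + \int_{x_0}^x \frac{e^{ik(x-t)}}{2ik} V(t) \big( \cE(t, k) + \cE(t, -k) J \big) \,\du t.
\end{equation}
A frame is a \emph{left regular solution of index} $\kappa$ if $\cE(x, k) = e^{ikx} I + o(e^{|\im k| x})$ as $k \to \infty$, for each interior point $x$.

\begin{lemma} \label{lem:regular}
A left regular solution of index $\kappa$ exists if and only if $\kappa = \ind f$. Two such solutions differ by a polynomial right factor $U$ with $(ik)^\kappa U(k^2) (ik)^{-\kappa} \to I$. For each of them and each $x \in (0, \pi/2]$ there are a matrix $a$ and a function $b \in \mathscr{L}_p(-x, x)$ such that
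\begin{equation} \label{eq:fine}
  \cE(x, k) = e^{ikx} \left( I + \frac{a}{k} \right) + \frac{1}{k} \int_{-x}^x e^{ikt} b(t) \,\du t + O \left( \frac{e^{|\im k| x}}{k^2} \right).
\end{equation}
\end{lemma}

The proof is given in Subsection~\ref{ss:endpoint}, which does not depend on the next subsection. When $\ind f$ is a multiple of $I$, the regular solution is unique.

\subsection{Norming matrices} \label{ss:norming}

Let $\varphi$ be a left regular solution. On $(0,\pi)$, let $\psi$ be a right regular solution. On $(0,\infty)$, let $\psi$ be the Jost solution, $\psi(x, k) = e^{ikx}(I + o(1))$ as $x \to \infty$, $\im k \ge 0$. Until Subsection~\ref{ss:scattering} we regard it as a function of $\lambda \notin [0, \infty)$ and consider only such $\lambda$. In both cases the solutions $\psi w$ are called \emph{right admissible}. An \emph{eigenfunction} is a nonzero solution that is both left and right admissible.

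If $y$ and $z$ are left admissible at points $\lambda$ and $\nu$ that are not poles of $f$, then
\begin{equation} \label{eq:Lagrange}
  (y'^* z - y^* z')(x) = (\nu - \overline{\lambda}) \int_0^x y^* z \,\du t + y(0)^* \big( f(\nu) - f(\overline{\lambda}) \big) z(0).
\end{equation}
A similar identity holds on the right. It follows that the eigenvalues are real and that $\varphi'^\sharp \varphi = \varphi^\sharp \varphi'$ and $\psi'^\sharp \psi = \psi^\sharp \psi'$. It also follows that, with
\begin{equation*}
  W_\varphi := \varphi' \varphi^{-1}, \qquad W_\psi := \psi' \psi^{-1},
\end{equation*}
both $-W_\varphi$ and $W_\psi$ are Herglotz--Nevanlinna functions of $\lambda$.

Let $y \ne 0$ be left admissible at a real $\lambda$, and include it in a holomorphic family of left admissible solutions. By \eqref{eq:Lagrange},
\begin{equation*}
  N_-(y) := (y'^* \dot{y} - y^* \dot{y}')(x) = \int_0^x |y|^2 \,\du t + y(0)^* \dot{f}(\lambda) y(0) > 0,
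\end{equation*}
where at a pole the last term is understood as a limit. This quantity does not depend on the family. Using right admissible families, we similarly define $N_+(y) := (y^* \dot{y}' - y'^* \dot{y})(x) > 0$. For an eigenfunction we put $\| y \|^2 := N_-(y) + N_+(y)$. This is the usual norm for eigenparameter dependent problems, and it is the $\mathscr{L}_2$ norm when the boundary conditions are constant.

Let $y_j = \varphi v_j = \psi w_j$ be an orthonormal basis of the eigenspace at $\lambda_n$. The \emph{norming matrices} are
\begin{equation*}
  \alpha_n := \sum_j v_j v_j^*, \qquad \beta_n := \sum_j w_j w_j^*.
\end{equation*}
Their rank is the multiplicity of $\lambda_n$. We call $\rho := \sum \alpha_n \delta_{\lambda_n}$ the \emph{spectral measure} relative to $\varphi$; on the half-line this records only the discrete part.

The matrix $\chi := \varphi'^\sharp \psi - \varphi^\sharp \psi'$ does not depend on $x$ and is singular exactly at the eigenvalues. At $\lambda_n$, the $w_j$ span $\ker \chi$ and the $v_j$ span $\ker \chi^*$. Differentiation gives $v^* \dot{\chi} w = -\| y \|^2$ for $y = \varphi v = \psi w$. Hence $\chi^{-1}$ has a simple pole there, and with $\Psi := \psi \chi^{-1}$ we have
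\begin{equation} \label{eq:residue}
  \operatorname*{Res}_{\lambda_n} \chi^{-1} = -\sum_j w_j v_j^*, \qquad \operatorname*{Res}_{\lambda_n} \Psi = -\varphi(\cdot, \lambda_n) \alpha_n.
\end{equation}
As $\lambda = -\tau^2 \to -\infty$, we have $W_\varphi \sim \tau I$ and $W_\psi \sim -\tau I$, so the eigenvalues are bounded below. We denote the smallest one by $\lambda_0$. On the half-line we put $\lambda_0 := 0$ if there is none, and the number $\mu$ below is always negative.

\begin{lemma} \label{lem:no_zero}
For $\mu \le \lambda_0$, the matrices $\varphi(x, \mu)$ and $\psi(x, \mu)$ are invertible at every interior point. In this range $W_\varphi$ is nonincreasing in $\mu$, $W_\psi$ is nondecreasing, and $W_\psi \le W_\varphi$, with strict inequality for $\mu < \lambda_0$.
\end{lemma}
\begin{proof}
The Herglotz--Nevanlinna function
\begin{equation} \label{eq:Green}
  \cG := (W_\varphi - W_\psi)^{-1} = \psi \chi^{-1} \varphi^\sharp
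\end{equation}
is holomorphic on $(-\infty, \lambda_0)$, and hence nondecreasing there. It is positive near $-\infty$. So $W_\varphi - W_\psi$ is positive on this ray and has no poles at points $\mu \le \lambda_0$. Poles of Herglotz--Nevanlinna functions cannot cancel in a sum, so neither $W_\varphi$ nor $W_\psi$ has such a pole. If $\varphi(x, \mu) v = 0$, then $\varphi' v = W_\varphi \varphi v = 0$ and thus $v = 0$. The same argument applies to $\psi$.
\end{proof}

\section{Transformations} \label{sec:transformations}

Let $W$ be a Hermitian solution of \eqref{eq:Riccati}. If $y$ solves \eqref{eq:SL}, then $\widehat{y} := y' - Wy$ solves the same equation with the potential $\widehat{V} := V - 2W'$, and
\begin{equation} \label{eq:back}
  \widehat{y}' + W \widehat{y} = (\mu - \lambda) y.
\end{equation}
Thus $-W$ generates the inverse transformation.

\subsection{Transformation of endpoint conditions} \label{ss:endpoint}

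Here we work on $(0, \pi/2]$ and write $W = K/x + C$ as in Lemma~\ref{lem:Riccati}. Then $\widehat{V} - (K^2 + K)/x^2 \in \mathscr{L}_p$. Assume that
\begin{equation} \label{eq:hypothesis}
  E \subset N := \ker K, \qquad g(\lambda) := f(\lambda) + P_E C(0)|_E \le 0 \quad \text{for } \lambda < \mu.
\end{equation}
It suffices to have this inequality away from the poles. It excludes poles in $(-\infty, \mu]$, because $g$ is unbounded above to the left of a pole.

The kernel $E_0$ of the Herglotz--Nevanlinna function $g$ is the same at all nonreal points and reduces $g$. Let $g_1$ be the part of $g$ in $E_1 := E \ominus E_0$, and let $E_2 := N \ominus E$. On $\widehat{E} := E_1 \oplus E_2$ define
\begin{equation} \label{eq:f_hat}
  \widehat{g}(\lambda) := (\mu - \lambda) g_1(\lambda)^{-1} \oplus 0, \qquad \widehat{f} := \widehat{g} + P_{\widehat{E}} C(0)|_{\widehat{E}}.
\end{equation}
Let $L_{\widehat{f}}$ equal $-I$ on $\widehat{E}$, and let it be the nonnegative solution of $L(L + I) = K^2 + K$ on $\widehat{E}^\perp$.

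\begin{lemma} \label{lem:f_hat}
Under the assumption \eqref{eq:hypothesis}, $\widehat{f}$ is an endpoint condition. For nonreal $\lambda$, a solution $y$ satisfies $f$ if and only if $\widehat{y}$ satisfies $\widehat{f}$.
\end{lemma}
\begin{proof}
By \eqref{eq:f},
\begin{equation*}
  \frac{g(\lambda)}{\lambda - \mu} = \frac{-g(\mu)}{\mu - \lambda} + \Delta_0 + \sum_j \frac{\Delta_j}{(t_j - \mu)(t_j - \lambda)}
\end{equation*}
is a Herglotz--Nevanlinna function. So is minus the inverse of its part in $E_1$, and therefore so is $\widehat{f}$.

Let $y$ be bounded near $0$. By Lemma~\ref{lem:bounded}, $\widehat{y} = y' - Ky/x - Cy$ is bounded if and only if $y(0) \in N$, and then $\widehat{y}(0) = (I - K) y'(0) - C(0) y(0)$. Hence $y$ satisfies $f$ if and only if
\begin{equation} \label{eq:symmetric}
  y, \widehat{y} \text{ are bounded}, \qquad y(0) \in E, \qquad P_E\, \widehat{y}(0) = -g(\lambda) y(0).
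\end{equation}
The same applies to $\widehat{y}$, with $-W$, $\widehat{E}$, $\widehat{g}$, and $(\mu - \lambda) y$ in the roles of $W$, $E$, $g$, and $\widehat{y}$. When both $y$ and $\widehat{y}$ are bounded, their values at $0$ lie in $N = E_0 \oplus E_1 \oplus E_2$. In terms of the components of these values, each of the two conditions says that $\widehat{y}_0 = 0$, $\widehat{y}_1 = -g_1 y_1$, and $y_2 = 0$.
\end{proof}

\begin{lemma} \label{lem:frame}
Let $\varphi$ be a frame for $f$. Let $P$ be the orthogonal projection onto the space of those $v$ for which $(\varphi' - W\varphi)(\cdot, \mu) v \equiv 0$. Then
\begin{equation} \label{eq:phi_hat}
  \widehat{\varphi} := (\varphi' - W \varphi) B^{-1}, \qquad B(\lambda) := P^\perp + (\mu - \lambda) P,
\end{equation}
is a frame for $\widehat{f}$, and $\widehat{\varphi}' + W \widehat{\varphi} = \varphi P$ at $\lambda = \mu$. If $\varphi$ is regular of index $\kappa$ and $P\kappa = \kappa P$, then $\widehat{\varphi}$ is regular of index $\kappa + I - 2P$, and \eqref{eq:fine} is preserved. The same holds for the passage from $\widehat{f}$ to $f$ by means of $-W$.
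\end{lemma}
\begin{proof}
The function $\widehat{\varphi}$ is entire, and the identity at $\mu$ follows from \eqref{eq:back}. If $\widehat{\varphi}(\cdot, \mu) v \equiv 0$, this identity gives $Pv = 0$, and the definition of $P$ then gives $v = 0$. For $\lambda \ne \mu$ the columns are independent by \eqref{eq:back}. Finally, $z := \varphi' - W\varphi$ satisfies
\begin{equation*}
  z + \frac{z'}{ik} = (ik - W) \left( \varphi + \frac{\varphi'}{ik} \right) + \frac{W^2 + \mu}{ik} \varphi,
\end{equation*}
and $B = (ik)^{2P} (I + O(k^{-2}))$. Thus $\widehat{\cE} = (I - W/(ik)) \cE + O(k^{-2} e^{|\im k| x})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
We first construct a regular solution of index $\ind f$ satisfying \eqref{eq:fine}. It is enough to do this on $(0, \pi/2]$, since \eqref{eq:Volterra} carries the asymptotics to larger $x$. We use induction on the largest eigenvalue of $L$.

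If $L = -I$, take $\varphi(0) = f_\downarrow$ and $\varphi'(0) = -f_\uparrow$. Then $\cE(0, k) = I + \mathrm{const}/k + O(k^{-2})$, and one iteration of \eqref{eq:Volterra} gives \eqref{eq:fine}.

Otherwise take $\mu = -\tau^2$ with $\tau$ large, and let $Y$ be the solution at $\mu$ with $Y(\pi/2) = I$ and $Y'(\pi/2) = -\tau I$. Since $A \ge 0$, every $y = Yv$ satisfies
\begin{equation*}
  -(y^* y')(x) = \tau |y(\tfrac{\pi}{2})|^2 + \int_x^{\pi/2} \big( |y'|^2 + y^* (V + \tau^2) y \big) \,\du t \ge (\tau - \| V_0 \|_1) \max_{[x, \pi/2]} |y|^2.
\end{equation*}
So $Y$ is invertible, and $W := Y' Y^{-1}$ is a Hermitian solution of \eqref{eq:Riccati} with $W \le \| V_0 \|_1 - \tau < 0$. It follows that $K \le 0$ and $N = \ker A$. As $f$ is bounded above near $-\infty$, for large $\tau$ we have $g < 0$ on $(-\infty, \mu]$. Hence $E_0 = \{0\}$, $\widehat{E} = N$, $\widehat{g}(\mu) = 0$, and $L_{\widehat{f}} = \max \{ L - I, -I \}$. The polynomials
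\begin{equation*}
  \widehat{f}_\downarrow := (-g f_\downarrow) \oplus I, \qquad \widehat{f}_\uparrow := \big( (\lambda - \mu) f_\downarrow \oplus 0 \big) + P_N C(0) \widehat{f}_\downarrow
\end{equation*}
factorize $\widehat{f}$. They are coprime because $g(\mu) f_\downarrow(\mu)$ is invertible, and they satisfy \eqref{eq:normalization} with the exponent $(\kappa_E + I) \oplus 0$. Therefore $\ind \widehat{f} = \ind f + I$.

By the induction hypothesis, $\widehat{f}$ has a regular solution $\widehat{\varphi}$ of this index satisfying \eqref{eq:fine}. The solutions of $z' = -Wz$ are bounded near $0$ since $W < 0$. By \eqref{eq:symmetric} for $\widehat{f}$ and the equality $\widehat{g}(\mu) = 0$, they satisfy $\widehat{f}$ at $\mu$. By dimension, they are all the solutions that do. Thus Lemma~\ref{lem:frame} applies to $-W$ with $P = I$, and $(\widehat{\varphi}' + W \widehat{\varphi})/(\mu - \lambda)$ is the required solution.

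Now let $\varphi U$ be any regular solution, of index $\widetilde{\kappa}$. For $\im k \le 0$, both functions $e^{-ikx} \cE$ tend to $I$, so $(ik)^\kappa U(k^2) (ik)^{-\widetilde{\kappa}} \to I$ there. Hence $U^{\pm 1}$ are polynomials, and $\widetilde{\kappa} = \kappa$ by \eqref{eq:U}. The factor $(ik)^\kappa U (ik)^{-\kappa}$ is a polynomial in $1/k$ with constant term $I$, so it preserves \eqref{eq:fine}.
\end{proof}

\subsection{Transformation of problems} \label{ss:problems}

Let $\mu \le \lambda_0$, and let $W$ be a Hermitian solution of \eqref{eq:Riccati} on the whole interval such that
\begin{equation} \label{eq:between}
  W_\psi(\cdot, \mu) \le W \le W_\varphi(\cdot, \mu).
\end{equation}
We claim that \eqref{eq:hypothesis} holds. Let $\lambda < \mu$ not be a pole of $f$. By Lemmas~\ref{lem:no_zero} and~\ref{lem:Riccati}, $W \le W_\varphi(\cdot, \lambda) = K_\lambda / x + C_\lambda$. Each $v \in E$ is the value at $0$ of a left admissible $y$, and $y' = W_\varphi y$ is bounded. So $K_\lambda v = 0$ and $v^* C_\lambda(0) v = -v^* f(\lambda) v$. Hence $v^* K v \le 0$. But $K^2 = K$ on $\ker A \supset E$, so $Kv = 0$. Then $v^* C(0) v \le -v^* f(\lambda) v$, as claimed.

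The same reasoning applies at $\pi$. Thus $W$ transforms $\mathscr{P}(Q, f, F)$ into a problem $\mathscr{P}(\widehat{Q}, \widehat{f}, \widehat{F})$ of our class.

On the half-line we write $\mu = -\tau^2$, $\tau > 0$, and use only those $W$ for which either $W = W_\psi$ or $W > W_\psi$. Equation \eqref{eq:SL} at $\mu$ has matrix solutions $e^{\pm \tau x}(I + o(1))$, with the corresponding asymptotics for the derivatives. If $W > W_\psi$, no nonzero solution of $y' = Wy$ decays. Therefore $W \to \epsilon \tau I$, with $\epsilon = -1$ in the first case and $\epsilon = 1$ in the second. The difference $u := W - \epsilon \tau I$ satisfies $u' = V - 2 \epsilon \tau u - u^2$, so its Hilbert--Schmidt norm obeys $\epsilon |u|' \le |V| - \tau |u|$ for large $x$. Integrating this inequality shows that $xu$, and hence $xW'$, is integrable at infinity. So the transformed problem is again of our class, and its Jost solution is
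\begin{equation} \label{eq:Jost_hat}
  (\psi' - W \psi) / (ik - \epsilon \tau).
\end{equation}

\begin{theorem} \label{thm:transformation}
Suppose that either
\begin{itemize}
\item[(a)] $\mu < \lambda_0$, $P$ is an orthogonal projection, and $\alpha \ge 0$ satisfies $P\alpha = 0$, or
\item[(b)] $\mu = \lambda_0$, $P = I$, and $\alpha = 0$.
\end{itemize}
Then there is a $W$ satisfying \eqref{eq:between} for which \eqref{eq:phi_hat}, with this $P$, is a left frame of the transformed problem, and the spectral measure relative to it is
\begin{equation} \label{eq:rho_hat}
  \widehat{\rho} = \alpha \delta_\mu + \sum_{\lambda_n > \mu} \frac{B(\lambda_n) \alpha_n B(\lambda_n)}{\lambda_n - \mu} \delta_{\lambda_n}.
\end{equation}
The same holds with $\varphi$, $\alpha_n$ replaced by $\psi$, $\beta_n$. On the half-line this is asserted whenever the $W$ constructed below satisfies $W = W_\psi$ or $W > W_\psi$.
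\end{theorem}
\begin{proof}
For $\lambda \ne \mu$, the map $y \mapsto \widehat{y}$ is a bijection between the eigenspaces. By \eqref{eq:back}, replacing $\varphi$, $\psi$ by $\varphi' - W\varphi$, $\psi' - W\psi$ multiplies $\chi$ by $\lambda - \mu$. Hence $\| \widehat{y} \|^2 = (\lambda_n - \mu) \| y \|^2$, which gives the sum in \eqref{eq:rho_hat}.

It remains to choose $W$ and to examine the point $\mu$, at which everything below is evaluated. Let $P_+$ and $\widehat{\psi}$ be the analogues of $P$ and \eqref{eq:phi_hat} for the right endpoint. On the half-line, $\widehat{\psi}$ differs from \eqref{eq:Jost_hat} by a nonvanishing scalar factor. If $z = \widehat{\varphi} v = \widehat{\psi} w$, then by Lemma~\ref{lem:frame}
\begin{equation} \label{eq:y}
  y := z' + Wz = \varphi P v = \psi P_+ w.
\end{equation}

In case (b) take $W := W_\varphi$. Then $y = \varphi v$, $y' = Wy$, and
\begin{equation*}
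  z = -(\dot{\varphi}' - W \dot{\varphi}) v = (\psi' - W\psi) P_+^\perp w - (\dot{\psi}' - W \dot{\psi}) P_+ w.
\end{equation*}
Multiply on the left by $y^*$. Since $y$ is right admissible, $y^* (\psi' - W\psi) = 0$, and we get $N_-(y) = -N_+(y)$. So $v = 0$, and $\mu$ is not an eigenvalue of the new problem.

In case (a) put $X := \varphi^{-1} \Psi$. By \eqref{eq:Green}, $X = \varphi^{-1} \cG \varphi^{*-1} > 0$ and $X' = -\varphi^{-1} \varphi^{*-1}$. Let $D$ be the inverse of the compression of $X + \alpha$ to $\ran P^\perp$, extended by zero to $\ran P$. Define
\begin{equation} \label{eq:W}
  W := W_\varphi - \varphi^{*-1} D \varphi^{-1}.
\end{equation}
Since $D' = D \varphi^{-1} \varphi^{*-1} D$, this function solves \eqref{eq:Riccati}. The inequalities $0 \le D \le (X + \alpha)^{-1} \le X^{-1}$ give \eqref{eq:between}. Moreover,
\begin{equation*}
  \varphi' - W\varphi = \varphi^{*-1} D, \qquad \Psi' - W \Psi = \varphi^{*-1} (DX - I),
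\end{equation*}
so $P$ is the projection of Lemma~\ref{lem:frame}.

As $\mu$ is not an eigenvalue of the original problem, $y = 0$ in \eqref{eq:y}. The new eigenspace at $\mu$ therefore consists of the functions
\begin{equation*}
  z = (\varphi' - W\varphi) v = (\Psi' - W\Psi) u, \qquad Pv = 0, \quad u \in \mathbb{C}^m.
\end{equation*}
The equation $Dv = DXu - u$ holds if and only if $Pu = 0$ and $v = -\alpha u$. Differentiating \eqref{eq:back} with respect to $\lambda$ gives $N_-(z) = z^* \varphi v$ and $N_+(z) = -z^* \Psi u$. Thus
\begin{equation*}
  \| z \|^2 = v^* D (v - Xu) = -v^* u = u^* \alpha u.
\end{equation*}
So the eigenspace is $\{ \widehat{\varphi} v : v \in \ran \alpha \}$, with squared norm $v^* \alpha^{-1} v$, the inverse being taken on $\ran \alpha$. Its norming matrix is $\alpha$.

The statement for $\psi$ follows by interchanging the endpoints.
\end{proof}

Call a pair $(\kappa, \rho)$ \emph{realizable} if $\rho$ is the spectral measure of some $\mathscr{P}(Q, f, F)$ with $\ind f = \kappa$, relative to some left regular solution.

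\begin{corollary} \label{cor:realizable}
Let $(\kappa, \rho)$ be realizable. It remains so after removing the lowest atom of $\rho$ or adding any nonnegative atom below it, and hence after any change of finitely many atoms. If $\mu < \lambda_0$ and $P$ is an orthogonal projection commuting with $\kappa$, then the pairs
\begin{equation*}
  \left( \kappa \mp 2P,\ (\mu - \lambda)^{\pm P} \rho\, (\mu - \lambda)^{\pm P} \right)
\end{equation*}
are also realizable.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:transformation} twice with the same $\mu$, and find the index from Lemmas~\ref{lem:frame} and~\ref{lem:regular}. The projections $I$ and then $0$ keep the index and all atoms above $\mu$, and they replace the mass at $\mu$ by any $\alpha \ge 0$. The projections $P$ and then $I$ give the upper signs. The projections $P^\perp$ and then $0$ give the lower signs.
\end{proof}

\section{Direct and inverse problems} \label{sec:applications}

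\subsection{Asymptotics of eigenvalues and norming matrices} \label{ss:asymptotics}

Let $\kappa$ be Hermitian with integer eigenvalues, let $\lambda_0 < \lambda_1 < \ldots \to \infty$, and let $\alpha_j \ge 0$ be nonzero matrices. To both square roots $k = \pm \sqrt{\lambda_j}$ of each positive $\lambda_j$ we attach the weight
\begin{equation*}
  \eta(k) := \frac{\pi}{2} (-ik)^\kappa \alpha_j (ik)^\kappa \ge 0.
\end{equation*}
Note that $\eta(-k) = J \eta(k) J$. We say that the data have \emph{asymptotics of index} $\kappa$ if there are a number $\theta$, a Hermitian matrix $R$ with spectrum in $(\theta, \theta + 1)$, and Hermitian matrices $G$, $H$ such that, for integers $n$ of large absolute value,
\begin{equation} \label{eq:asymptotics}
\begin{gathered}
  \sum_{k \in I_n} \rank \eta(k) = m, \qquad \sum_{k \in I_n} \eta(k) = I + \frac{G}{n} + \ell_2 \left( \frac{1}{n} \right), \\
  \sum_{k \in I_n} (k - n) \eta(k) = R + \frac{H}{n} + \ell_2 \left( \frac{1}{n} \right),
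\end{gathered}
\end{equation}
where $I_n := (n + \theta, n + \theta + 1]$. The same matrices are used for both signs of $n$. For $m = 1$ this forces $2R \in \mathbb{Z}$ and $G = 0$, and we recover the conditions of \cite{G23} with $\gamma_j = 1/\alpha_j$.

\begin{theorem} \label{thm:asymptotics}
The spectral measure of $\mathscr{P}(Q, f, F)$, relative to any left regular solution, has asymptotics of index $\ind f$, with $e^{2\pi i R} = (-1)^{\ind f} (-1)^{\ind F}$.
\end{theorem}
\begin{proof}
Put $\kappa := \ind f$, $\kappa_F := \ind F$, and $J_F := (-1)^{\kappa_F}$. At $x = \pi/2$ consider $\cE(k)$ and its counterpart $\cF(k) := (\psi - \psi'/(ik)) (ik)^{-\kappa_F}$. By \eqref{eq:phi_E},
\begin{equation} \label{eq:chi}
  \chi = \frac{ik}{2} (ik)^\kappa Z(k) (ik)^{\kappa_F}, \qquad Z(k) := \cE(-\overline{k})^* \cF(k) - J \cE(\overline{k})^* \cF(-k) J_F.
\end{equation}
In particular,
\begin{equation} \label{eq:Z}
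  Z(k) = e^{i\pi k} I - e^{-i\pi k} J J_F + o(e^{\pi |\im k|}).
\end{equation}
We have $\Psi - \Psi'/(ik) = \frac{2}{ik} \cF Z^{-1} (ik)^{-\kappa}$ and $\varphi - \varphi'/(ik) = \cE(-k) (-ik)^\kappa$. By \eqref{eq:residue}, the function
\begin{equation*}
  M(k) := \cE(-k)^{-1} \cF(k) Z(k)^{-1}
\end{equation*}
therefore has the residue $\eta(k)/(2\pi i)$ at each large $k = \pm \sqrt{\lambda_j}$. Far out in any horizontal strip it has no other poles.

Choose $\theta$ so that $e^{2\pi i \theta}$ is not an eigenvalue of the unitary matrix $J J_F$, and define $R$ by $e^{2\pi i R} = J J_F$. Let $\Gamma_n$ be the circle with diameter $I_n$. The maxima over $\Gamma_n$ of the integral in \eqref{eq:fine} are square summable, as one sees by expanding $e^{i(k-n)t}$ in a power series and using Bessel's inequality. Hence, uniformly on $\Gamma_n$,
\begin{equation*}
  M(k) = \big( I - e^{2\pi i (R - k)} \big)^{-1} + \frac{M_1(k - n)}{n} + \ell_2 \left( \frac{1}{n} \right)
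\end{equation*}
with a fixed function $M_1$. Integrating $M$ and $(k - n) M$ over $\Gamma_n$ gives the last two relations in \eqref{eq:asymptotics}. By Rouch\'e's theorem $\det Z$ has $m$ zeros inside $\Gamma_n$, so the sum of the ranks is at most $m$. It is at least $m$ because $\sum \eta(k)$ is invertible.
\end{proof}

\subsection{Inverse problem by eigenvalues and norming matrices} \label{ss:byspectraldata}

\begin{theorem} \label{thm:interval}
Let $\lambda_0 < \lambda_1 < \ldots \to \infty$, and let $\alpha_j \ge 0$ be nonzero matrices. They are the eigenvalues and the norming matrices of a problem $\mathscr{P}(Q, f, F)$, relative to a left regular solution $\varphi$, if and only if they have asymptotics of some index $\kappa$. In that case $Q$, $f$, $F$, and $\varphi$ are unique, and $\ind f = \kappa$.
\end{theorem}
\begin{proof}
Necessity is Theorem~\ref{thm:asymptotics}.

\emph{Uniqueness.} By \eqref{eq:asymptotics}, the sum of $v^* \alpha_j v$ over $\sqrt{\lambda_j} \in I_n$ is comparable to $|n^{-\kappa} v|^2$ as $n \to +\infty$. So the spectral subspace of $\kappa$ for $[s, \infty)$ consists of the $v$ for which this sum is $O(n^{-2s})$. Thus the data determine $\kappa$.

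We now use the standard argument of the method of spectral mappings \cite{FY01}. The Wronskian identities give
\begin{equation} \label{eq:Y}
  \cY := \begin{pmatrix} \varphi & \Psi \\ \varphi' & \Psi' \end{pmatrix}, \qquad \cY^{-1} = \begin{pmatrix} -\Psi'^\sharp & \Psi^\sharp \\ \varphi'^\sharp & -\varphi^\sharp \end{pmatrix}.
\end{equation}
Let a second problem, marked by tildes, have the same data. The blocks of $\cY \widetilde{\cY}^{-1}$ are $\pm (\varphi^{(j)} \widetilde{\Psi}^{(l)\sharp} - \Psi^{(j)} \widetilde{\varphi}^{(l)\sharp})$ with $j, l \in \{0, 1\}$. They are entire by \eqref{eq:residue}.

By \eqref{eq:Z}, for a suitable $\theta'$ we have $Z^{-1} = O(e^{-\pi |\im k|})$ on the circles $|k| = n + \theta'$, for both problems. On these circles, by \eqref{eq:chi},
\begin{equation*}
  \varphi^{(j)} (ik)^{-\kappa} = O(k^j e^{|\im k| x}), \qquad \Psi^{(j)} (ik)^{\kappa} = O(k^{j-1} e^{-|\im k| x}).
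\end{equation*}
As $ik = \tau \to +\infty$, these expressions are asymptotic to $\frac12 \tau^j e^{\tau x} I$ and $(-1)^j \tau^{j-1} e^{-\tau x} I$. By Liouville's theorem, the first block row of $\cY \widetilde{\cY}^{-1}$ is $(I, 0)$. Hence $\varphi = \widetilde{\varphi}$ and $\Psi = \widetilde{\Psi}$. So the potentials and the admissible solutions coincide, and these determine $Q$, $f$, and $F$.

\emph{Existence, Step 1: reduction of the index.} Let $\nu := \lceil \kappa / 2 \rceil$ and $\mu < \lambda_0$. Replacing $(\kappa, \rho)$ by $(\kappa - 2\nu, (\mu - \lambda)^\nu \rho\, (\mu - \lambda)^\nu)$ changes $\eta(k)$ by $O(k^{-2})$, so it preserves \eqref{eq:asymptotics}. This replacement can be undone by Corollary~\ref{cor:realizable}. We may therefore assume that $\kappa = -T^\perp$ for an orthogonal projection $T$, so that $J = T - T^\perp$. By the same corollary we may change finitely many atoms at will. In particular, we assume that all $\lambda_j > 0$.

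\emph{Step 2: the kernel.} Write each $\alpha_j$ as a sum of $\rank \alpha_j$ terms $cc^*$. Then $\eta(k) = \sum vv^*$ with $v = \sqrt{\pi/2}\, (-ik)^\kappa c$. For large $|n|$ put
\begin{equation*}
  G_n := \sum_{k \in I_n} \eta(k), \qquad R_n := G_n^{-1/2} \sum_{k \in I_n} (k - n) \eta(k)\, G_n^{-1/2}.
\end{equation*}
Exactly $m$ vectors $v$ belong to $I_n$. They are the columns of $G_n^{1/2} O_n$ for a unitary $O_n$, and $R_n = O_n \operatorname{diag}(k - n) O_n^*$. Hence the functions $e^{iks} v$ are the columns of
\begin{equation} \label{eq:block}
  e^{ins} G_n^{1/2} e^{i R_n s} O_n.
\end{equation}
Therefore
\begin{equation*}
  \sum_{k \in I_n} \eta(k) e^{iks} = e^{ins} G_n^{1/2} e^{i R_n s} G_n^{1/2} = e^{ins} \left( e^{iRs} + \frac{Y(s)}{n} + \varepsilon_n(s) \right).
\end{equation*}
Here $Y$ and $\varepsilon_n$ are entire, $Y(0) = G$, and the maxima of $|\varepsilon_n|$ over any disc are $\ell_2(1/n)$. Expanding $\varepsilon_n$ in powers of $s$ shows that $\sum e^{ins} \varepsilon_n(s)$ is locally in the Sobolev space $\mathscr{W}_2^1$. The other two series are a Dirac comb and a sawtooth function, each multiplied by an entire function. So on $(-2\pi, 2\pi)$
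\begin{equation*}
  \frac{1}{2\pi} \sum_k \eta(k) e^{iks} = \delta(s) I + h(s),
\end{equation*}
where $h$ belongs to $\mathscr{W}_2^1$ on $[-2\pi, 0]$ and on $[0, 2\pi]$ and has the jump $iG$ at $0$. Moreover,
\begin{equation} \label{eq:h}
  h(-s) = J h(s) J = h(s)^*.
\end{equation}

It follows that $JGJ = -G$, that is, $G = T^\perp G T + T G T^\perp$. Let $U := I + i T^\perp G T$. Replacing $\alpha_j$ by $U \alpha_j U^*$ replaces $\eta(k)$ by
\begin{equation*}
  (I - T^\perp G T / k)\, \eta(k)\, (I - T G T^\perp / k).
\end{equation*}
This preserves the form of \eqref{eq:asymptotics} and makes $G = 0$. It is undone by passing from a regular solution $\varphi$ to the regular solution $\varphi U$. So we may assume that $h \in \mathscr{W}_2^1[-2\pi, 2\pi]$.

\emph{Step 3: a Riesz basis.} Let $\varphi_0(x, \lambda) := T \cos kx + T^\perp k^{-1} \sin kx$, and consider the system of functions
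\begin{equation} \label{eq:system}
  \varphi_0(x, \lambda_j) c = (2\pi)^{-1/2} \big( e^{-ikx} v + e^{ikx} J v \big), \qquad k = \sqrt{\lambda_j}.
\end{equation}
By \eqref{eq:block}, the functions $(2\pi)^{-1/2} e^{-ikx} v$, with $k$ of both signs, are quadratically close in $\mathscr{L}_2(-\pi, \pi)$ to the orthonormal columns of $(2\pi)^{-1/2} e^{-inx} e^{-iRx} O_n$. After we discard all atoms below a large $\lambda_*$, they form a Riesz sequence. The functions \eqref{eq:system} are sums of disjoint pairs of them and satisfy $u(-x) = J u(x)$. Hence they form a Riesz sequence in $\mathscr{L}_2(0, \pi)$.

The frame operator $\sum \langle \cdot, u \rangle u$ of the system \eqref{eq:system} is $I + \Omega$, where $\Omega$ has the kernel
\begin{equation*}
  \Omega(x, t) := h(t - x) + J h(x + t).
\end{equation*}
Since $\Omega$ is compact, the orthogonal complement $\ker (I + \Omega)$ of the system has finite dimension. By analyticity, the functions $\varphi_0(\cdot, \lambda) c$ with $\lambda$ in any interval span a dense subspace. We can therefore add finitely many rank one atoms at distinct points of $(0, \lambda_*)$ so that \eqref{eq:system} becomes a Riesz basis. These changes alter $h$ by an entire function and preserve \eqref{eq:h}. Now $I + \Omega$ is positive and invertible.

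\emph{Step 4: the Gelfand--Levitan equation.} For each $x \in [0, \pi]$ the equation
\begin{equation} \label{eq:GL}
  \Gamma(x, t) + \Omega(x, t) + \int_0^x \Gamma(x, s) \Omega(s, t) \,\du s = 0, \qquad 0 \le t \le x,
\end{equation}
has a unique solution. It is continuous, and $\Gamma(x, x)$ is Hermitian because $\Omega$ is self-adjoint. We claim that $Q := 2 \frac{\du}{\du x} \Gamma(x, x)$ belongs to $\mathscr{L}_2$ and that
\begin{equation*}
  \varphi(x, \lambda) := \varphi_0(x, \lambda) + \int_0^x \Gamma(x, t) \varphi_0(t, \lambda) \,\du t
\end{equation*}
solves $-\varphi'' + Q\varphi = \lambda \varphi$.

Suppose first that $h$ is smooth. Then $\Omega_{xx} = \Omega_{tt}$, and \eqref{eq:h} gives $\Omega(x, 0) T^\perp = \Omega_t(x, 0) T = 0$. By \eqref{eq:GL}, $\Gamma$ satisfies the same conditions at $t = 0$. Apply $\partial_x^2 - \partial_t^2$ to \eqref{eq:GL} and integrate by parts. The terms at $s = 0$ vanish, and $\Gamma_{xx} - \Gamma_{tt} - Q \Gamma$ is found to solve the homogeneous equation. So it is zero, and the equation for $\varphi$ follows.

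In general, approximate $h$ in $\mathscr{W}_2^1$ by smooth functions satisfying \eqref{eq:h}. The kernels $\Gamma$ converge uniformly. The derivatives $\Gamma_x(x, \cdot)$ solve \eqref{eq:GL} with the free term $\Omega_x(x, t) + \Gamma(x, x) \Omega(x, t)$, so they converge in $\mathscr{L}_2(0, x)$, uniformly in $x$. Differentiating \eqref{eq:GL} along $t = x$ now shows that the potentials converge in $\mathscr{L}_2$. This proves the claim.

We have $\varphi(0) = T$ and $\varphi'(0) = T^\perp + \Gamma(0, 0) T$. By \eqref{eq:Volterra}, $\varphi$ is a regular solution of index $\kappa$ for the classical condition $L_f = -T$, $f = -T \Gamma(0, 0) T$.

By \eqref{eq:GL}, the kernel of the self-adjoint operator $(I + \Gamma)(I + \Omega)(I + \Gamma)^* - I$ vanishes for $t < x$, so this operator is zero. Thus the functions $\varphi(\cdot, \lambda_j) c$ form a Riesz basis with frame operator $I$, that is, an orthonormal basis. By \eqref{eq:Lagrange}, the form $(y'^* z - y^* z')(\pi)$ vanishes on every pair of them. Their boundary values at $\pi$ therefore lie in a Lagrangian subspace of $\mathbb{C}^{2m}$, which is a classical boundary condition $F$. So they are a complete orthonormal system of eigenfunctions of $\mathscr{P}(Q, f, F)$. The modified data are realizable, and hence so are the original data.
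\end{proof}

\subsection{Recovery of the index at the right endpoint} \label{ss:index}

For $s \in \mathbb{Z}$, let $\fZ_s$ be the space of entire $\mathbb{C}^m$-valued functions $u$ such that
\begin{equation*}
  \alpha_j u(\lambda_j) = 0 \quad \text{for all } j, \qquad (ik)^{-\kappa} u(k^2) = O \big( |k|^s e^{\pi |\im k|} \big), \quad k \to \infty.
\end{equation*}
These spaces depend only on the data. The next proof adapts the argument used in \cite{CK09} to show that the completeness condition is necessary.

\begin{theorem} \label{thm:index}
Let $n_1, \ldots, n_m$ be the eigenvalues of $\ind F$. Then
\begin{equation*}
  \dim \fZ_s = \sum_{j=1}^m \max \left\{ 0, \left\lceil \frac{s - n_j}{2} \right\rceil \right\}.
\end{equation*}
The limits of $e^{-\pi\tau} \tau^{-\kappa - s} u(-\tau^2)$ as $\tau \to +\infty$, for $u \in \fZ_s$, fill the sum of the eigenspaces of $\ind F$ for the eigenvalues $s - 1, s - 3, \ldots$ In particular, the potential has no inverse square singularity at $\pi$ if and only if $\fZ_{-1} = \{0\}$.
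\end{theorem}
\begin{proof}
Let $u \in \fZ_s$. By \eqref{eq:residue}, $r := \chi^{-1} u$ is entire. By \eqref{eq:chi}, $(ik)^{\kappa_F + I} r(k^2) = O(|k|^s)$ on the circles $|k| = n + \theta'$. So the component of $r$ along the $j$th eigenvector of $\kappa_F$ is a polynomial of degree at most $(s - 1 - n_j)/2$. Conversely, $\chi r \in \fZ_s$ for every such $r$. This gives the dimension. By \eqref{eq:Z}, the limit in the statement equals $\frac12 \lim \tau^{\kappa_F + I - s} r(-\tau^2)$.
\end{proof}

\begin{remark} \label{rem:example}
Let $m = 2$, let $e_1$, $e_2$ be the standard basis, let $c \ne 0$, and put
\begin{equation*}
  \rho := cc^* \delta_{-1} + e_2 e_2^* \delta_0 + \frac{2}{\pi} \sum_{n \ge 1} I \delta_{n^2}.
\end{equation*}
The eigenvalues, their multiplicities, and the asymptotics do not depend on $c$, and $\kappa = 0$. The space $\fZ_s$ consists of the functions $r(\lambda) k^{-1} \sin \pi k$ with $\deg r \le (s+1)/2$ and $e_2^* r(0) = c^* r(-1) = 0$. If $c$ is not parallel to $e_2$, then $\ind F = 0$, and the problem has a Robin condition at $\pi$. If $c$ is parallel to $e_2$, then $\ind F = \operatorname{diag}(-2, 2)$. The first channel then has the singularity $2(\pi - x)^{-2}$, and the second has a boundary condition with one pole.
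\end{remark}

\subsection{Inverse scattering problem} \label{ss:scattering}

We now consider $\mathscr{P}(Q, f)$. For real $k \ne 0$, the form $y^* y' - y'^* y$ takes the value $2ik(|d|^2 - |c|^2)$ on $y = \psi(\cdot, -k) c + \psi(\cdot, k) d$, and it vanishes on left admissible solutions. So there is a unique unitary \emph{scattering matrix} $S(k)$ for which the columns of
\begin{equation} \label{eq:physical}
  \psi(x, -k) + \psi(x, k) S(k)
\end{equation}
are left admissible. The \emph{scattering data} are $S$, the eigenvalues $-\tau_n^2$, and the matrices $\beta_n$.

Let $\mathfrak{S}$ be the class of unitary matrix functions $S$ with the following properties.
\begin{itemize}
\item $S$ is continuous on $\mathbb{R} \cup \{\infty\}$, and $S(-k) = S(k)^*$.
\item On $(0, \infty)$, the distribution $\Omega_S(x) := \frac{1}{2\pi} \int S(k) e^{ikx} \,\du k$ is a locally absolutely continuous function with
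\begin{equation} \label{eq:Marchenko}
  \Omega_S(+\infty) = 0, \qquad \int_0^\infty (1 + x) |\Omega_S'(x)| \,\du x < \infty.
\end{equation}
\end{itemize}

\begin{theorem} \label{thm:scattering}
The scattering data define a bijection from the set of all problems $\mathscr{P}(Q, f)$ onto the set of all collections consisting of a function $S \in \mathfrak{S}$, finitely many distinct numbers $\tau_n > 0$, and nonzero matrices $\beta_n \ge 0$. Moreover,
\begin{equation} \label{eq:Levinson}
\begin{split}
  &\frac{\arg \det S(0) - \arg \det S(+\infty)}{\pi} \\
  &\qquad = 2 \sum_n \rank \beta_n + \dim \ker (S(0) - I) - \tr (\ind f + I).
\end{split}
\end{equation}
\end{theorem}

If $E = \{0\}$, the last term contributes $+\tr L$. This gives the invariant proposed in \cite{BSPS14}.

We use two known results.
\begin{itemize}
\item[(I)] If $f$ is classical, then there are finitely many eigenvalues, $S$ extends continuously to $k = 0$ and belongs to $\mathfrak{S}$, and \eqref{eq:Levinson} holds \cite{AW21}, \cite[Sections 3--6]{AW18}. Here $-\tr \ind f$ is the number of Dirichlet channels.
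\item[(II)] Let $\Omega$ be a Hermitian function on $(0, \infty)$ satisfying \eqref{eq:Marchenko}. Denote also by $\Omega$ the compact operator with kernel $\Omega(x + t)$, and suppose that $I + \Omega$ is positive and invertible on $\mathscr{L}_2(0, \infty)$. Then the Marchenko equation
\begin{equation*}
  \Gamma(x, t) + \Omega(x + t) + \int_x^\infty \Gamma(x, s) \Omega(s + t) \,\du s = 0, \qquad 0 \le x \le t,
\end{equation*}
has a unique solution, and $|\Gamma(x, t)| \le \mathrm{const} \int_{x+t}^\infty |\Omega'|$. The potential $Q := -2 \frac{\du}{\du x} \Gamma(x, x)$ is Hermitian, $(1 + x) Q \in \mathscr{L}_1$, and $e^{ikx} I + \int_x^\infty \Gamma(x, t) e^{ikt} \,\du t$ is its Jost solution \cite{AM63}, \cite{AW21}.
\end{itemize}

\begin{proof}
\emph{Step 1: effect of the transformations.} Put $\fb_\tau(k) := (\tau - ik)/(\tau + ik)$. By \eqref{eq:Jost_hat} and the identity $\| \widehat{y} \|^2 = (\lambda_n - \mu) \| y \|^2$, a transformation with $W \to \epsilon \tau I$ gives
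\begin{equation} \label{eq:S_hat}
  \widehat{S} = \fb_\tau^{\epsilon} S, \qquad \widehat{\beta}_n = \fb_\tau(i\tau_n)^{\epsilon} \beta_n \quad \text{for } \tau_n < \tau.
\end{equation}
Apply Theorem~\ref{thm:transformation} in its version for $\psi$. With $P = I$ we have $W = W_\psi$ and $\epsilon = -1$, and $-\tau^2$ is not an eigenvalue afterwards. With $P = 0$ we have $W > W_\psi$ and $\epsilon = 1$, and $-\tau^2$ receives the arbitrary norming matrix $4\tau^2 \alpha$. By composing the two, we can remove the lowest eigenvalue, or add a lower one with any norming matrix, without changing the other data.

The class $\mathfrak{S}$ is invariant under multiplication by $\fb_\tau^{\pm 1}$. Indeed, if $S_2 = \fb_\tau S_1$, then $u := \Omega_{S_1} + \Omega_{S_2}$ is a tempered distribution with
\begin{equation*}
  u' + \tau u = 2\tau \Omega_{S_1}, \qquad u' - \tau u = -2\tau \Omega_{S_2}.
\end{equation*}
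If $S_1 \in \mathfrak{S}$, then $u(x) = \mathrm{const}\, e^{-\tau x} + 2\tau \int_0^x e^{-\tau t} \Omega_{S_1}(x - t) \,\du t$ for $x > 0$. If $S_2 \in \mathfrak{S}$, then $u(x) = 2\tau \int_0^\infty e^{-\tau t} \Omega_{S_2}(x + t) \,\du t$. In both cases $u$ satisfies \eqref{eq:Marchenko}.

\emph{Step 2: the direct problem.} Apply Theorem~\ref{thm:transformation}(a) for $\varphi$, with $P$ the spectral projection of $\ind f$ for $[0, \infty)$ and $\alpha = P^\perp$. In \eqref{eq:W} we have $D \le (X + I)^{-1} < X^{-1}$, so $W > W_\psi$ and $\epsilon = 1$. The nonnegative eigenvalues of the index decrease by one, and the negative ones increase by one. After finitely many such steps the boundary condition is classical. By (I) and Step 1, the original problem has finitely many eigenvalues and $S \in \mathfrak{S}$.

Each step leaves $S(0)$ unchanged and increases the left-hand side of \eqref{eq:Levinson} by $m$. It increases the right-hand side by $2 \rank P^\perp - \tr (I - 2P) = m$. So \eqref{eq:Levinson} also follows from (I).

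\emph{Step 3: existence.} Let $S \in \mathfrak{S}$. By Step 1 it suffices to realize $\fb_1^q S$, for some $q \ge 0$, with some bound states. We can then remove these bound states, divide $q$ times by $\fb_1$, and add the prescribed ones.

Let $\mathscr{H}_\pm^2$ be the Hardy spaces of the upper and lower half-planes, and let $\Pi_+$ be the projection onto $\mathscr{H}_+^2$. The function $\fb_1$ is bounded and holomorphic in the lower half-plane, and $S$ is a uniform limit of Laurent polynomials in $\fb_1$. After replacing $S$ by $\fb_1^q S$ with $q$ large, we may thus assume that
\begin{equation} \label{eq:Hankel}
  \| \Pi_+ S|_{\mathscr{H}_-^2} \| < 1.
\end{equation}
Define $\cU_0 \colon \mathscr{L}_2(0, \infty) \to \mathscr{L}_2((0, \infty), \du k / 2\pi)$ by
\begin{equation*}
  (\cU_0 y)(k) := \int_0^\infty \big( e^{-ikx} I + e^{ikx} S(k) \big)^* y(x) \,\du x.
\end{equation*}
Then $\cU_0^* \cU_0 = I + \Omega_S$. So $\cU_0$ has closed range and a finite-dimensional kernel.

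Suppose that $\cU_0^* \xi = 0$, and extend $\xi$ to $\mathbb{R}$ by $\xi(-k) = S(k) \xi(k)$. Then $\int e^{-ikx} \xi(k) \,\du k = 0$ for $x > 0$. So $\xi \in \mathscr{H}_-^2$ and $S\xi = \xi(-\cdot) \in \mathscr{H}_+^2$, and \eqref{eq:Hankel} forces $\xi = 0$. Hence $\cU_0$ is onto.

The functions $e^{-\tau x} w$ with $\tau$ in any interval span a dense subspace. We can therefore adjoin to $\cU_0$ finitely many scalar components $\int_0^\infty e^{-\tau_n x} w_n^* y \,\du x$, with distinct $\tau_n > 0$, so that the resulting operator $\cU_1$ is bijective. Now
\begin{equation*}
  \cU_1^* \cU_1 = I + \Omega, \qquad \Omega(x) := \Omega_S(x) + \sum_n w_n w_n^* e^{-\tau_n x},
\end{equation*}
and (II) applies. The operator $\Gamma$ is a Hilbert--Schmidt Volterra operator, so $I + \Gamma$ is invertible. As in the proof of Theorem~\ref{thm:interval}, $(I + \Gamma)(I + \Omega)(I + \Gamma)^* = I$. Hence $\cU := \cU_1 (I + \Gamma)^*$ is unitary. It is the transform defined by the solutions \eqref{eq:physical} and $\psi(\cdot, i\tau_n) w_n$ for the potential $Q$ (compare \cite[Section 7]{AW18}).

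Integration by parts shows that $\cU^* \lambda\, \cU$ extends the minimal operator of $-\du^2/\du x^2 + Q$. It is self-adjoint and infinity is a limit point endpoint, so it is given by a classical condition $f$. Take $y$ in its domain, vanishing for large $x$. The identity $\cU(-y'' + Qy) = \lambda\, \cU y$ shows that the Wronskians at $0$ of $y$ with \eqref{eq:physical} and with $\psi(\cdot, i\tau_n) w_n$ vanish. So these solutions satisfy $f$, and $S$ is the scattering matrix of $\mathscr{P}(Q, f)$.

\emph{Step 4: uniqueness.} For $\im k \ge 0$ we have $\psi^\sharp = \psi(x, -\overline{k})^*$. Put
\begin{equation*}
  \cJ(k) := \psi^\sharp \varphi' - \psi'^\sharp \varphi, \qquad \Phi := \varphi \cJ^{-1}.
\end{equation*}
By \eqref{eq:residue}, $\Phi$ has the residue $-\psi \beta_n$ at $\lambda_n$. For real $k \ne 0$ it equals \eqref{eq:physical} divided by $-2ik$. Define $\cY$ by \eqref{eq:Y} with $(\Phi, \psi)$ in place of $(\varphi, \Psi)$. For real $k$, the matrix $\cY(k)^{-1} \cY(-k)$ depends only on $k$ and $S(k)$. Hence, for two problems with the same data, $\cY \widetilde{\cY}^{-1}$ has no jump across $\lambda > 0$ and no poles at the $\lambda_n$. It is holomorphic in $\mathbb{C} \setminus \{0\}$.

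Fix $x$ so large that $\psi(x, 0)$ is invertible. The Jost solution and its derivative are continuous at $k = 0$, and $\psi(t, 0) \to I$ as $t \to \infty$. So the smallest eigenvalue of
\begin{equation*}
  \frac{\im W_\psi(x, \lambda)}{\im \lambda} = \int_x^\infty \big( \psi(t) \psi(x)^{-1} \big)^* \psi(t) \psi(x)^{-1} \,\du t
\end{equation*}
tends to infinity as $\lambda \to 0$. By \eqref{eq:Green}, $\cG = o(|\im \lambda|^{-1})$. The same estimate then holds for $\Phi = \cG \psi^{\sharp -1}$, for $\Phi' = \psi^{\sharp -1} + W_\psi \Phi$, and for $\cY \widetilde{\cY}^{-1} = \sum_{j \in \mathbb{Z}} p_j \lambda^j$.

On the circle $|\lambda| = r$ we have $|\lambda - r^2/\lambda| = 2 |\im \lambda|$. Cauchy's estimates for the product with this factor give $p_{j-1} - r^2 p_{j+1} = o(r^{-j})$ as $r \to 0$. So $p_{j-1} = 0$ for $j \le 0$. Thus $\cY \widetilde{\cY}^{-1}$ is entire for this $x$. It is then entire for every $x > 0$, since the transfer matrices of \eqref{eq:SL} are entire.

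As $k \to \infty$ in $\im k \ge 0$, we have $\psi^{(j)} = (ik)^j e^{ikx} (I + o(1))$. Since $\varphi$ is regular,
\begin{equation} \label{eq:Jost}
  \cJ(k) = (I + o(1)) (-ik)^{\ind f + I}.
\end{equation}
So $\Phi^{(j)} = O(k^{j-1} e^{x \im k})$, and $\Phi^{(j)} \sim \frac12 \tau^{j-1} e^{\tau x} I$ for $k = i\tau$. By Liouville's theorem, the first block row of $\cY \widetilde{\cY}^{-1}$ is $(I, 0)$. Hence $\Phi = \widetilde{\Phi}$, and the two problems coincide.
\end{proof}

\begin{remark} \label{rem:partial}
The index has a classical meaning. We have $S(k) = -\cJ(-k) \cJ(k)^{-1}$. Suppose that there are no eigenvalues and that $\det \cJ(0) \ne 0$. By \eqref{eq:Jost}, the function $\cJ_+(k) := \cJ(k) (1 - ik)^{-\ind f - I}$ is invertible in the closed upper half-plane, including infinity. Therefore
\begin{equation*}
  S(k) = -\cJ_+(-k) \left( \frac{1 + ik}{1 - ik} \right)^{\ind f + I} \cJ_+(k)^{-1}
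\end{equation*}
is a Wiener--Hopf factorization. The eigenvalues of $\ind f + I$ are thus the partial indices of $S$ in the sense of Gohberg and Krein \cite{GK58}. A negative partial index $-\ell$ is a singularity $\ell(\ell + 1) x^{-2}$, the values $0$ and $1$ are Dirichlet and Robin channels, and larger values are boundary conditions depending on the eigenvalue parameter.
\end{remark}

\end{document}
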